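\documentclass[twocolumn,aps,pre,floatfix,showkeys]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Time averages and superintegrability: the anisotropic oscillator with inverse-square terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{superintegrability, anisotropic oscillator, averaging}

\begin{abstract}
We give a short proof that the $N$--dimensional oscillator with frequencies $n_j\omega$ and inverse-square terms is maximally superintegrable. The square of each coordinate is a sinusoidal function of time, and the additional integrals are the time averages of the monomials $x_j^{2n_N}x_N^{2n_j}$. Neither a reduction nor ladder functions are needed. We also determine the least possible order of the additional integral in the plane, for repulsive inverse-square terms.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a theorem of Rodr\'{\i}guez, Tempesta and Winternitz \cite{RTW}, the maximal superintegrability of the Hamiltonian
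\begin{equation}\label{H}
H_N=\sum_{j=1}^N E_j,\qquad
E_j=\frac{p_j^2}{2}+\frac{k_j}{2x_j^2}+\frac{\omega_j^2x_j^2}{2}.
\end{equation}
Here $\omega_j=n_j\omega$ with $\omega>0$, the $n_j$ are positive integers, and the $k_j$ are real numbers of any sign. The hyperplane $x_j=0$ is removed from phase space when $k_j\neq0$. Maximal superintegrability means that there are $2N-1$ globally defined integrals of motion whose differentials are linearly independent on a dense open set. The order of an integral is its degree as a polynomial in the momenta.

The case $k_j=0$ goes back to Jauch and Hill \cite{JH}, and the planar cases with quadratic integrals to \cite{FMSUW}. The proof in \cite{RTW} is by symplectic reduction of a linear oscillator in $2N$ dimensions, and it settled a conjecture of \cite{VE}. Evans and Verrier \cite{EV} treated $N=3$ by writing the phase differences of the separated motions in terms of Chebyshev polynomials.

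The simplest earlier proof known to us is that of Ra\~nada, Rodr\'{\i}guez and Santander \cite{RRS}, who also report a previous one based on the Pinney--Ermakov equation. They deform the squared complex amplitudes of the linear oscillator into ladder functions
\begin{equation}\label{M}
M_j=p_j^2+\frac{k_j}{x_j^2}-\omega_j^2x_j^2+2\mathrm{i}\omega_jx_jp_j ,
\end{equation}
show that $\dot M_j=2\mathrm{i}\omega_jM_j$, and form products in which the phases cancel. Related constructions are given in \cite{Marquette,KM}.

We proceed in the opposite order. We first observe that the motion is periodic, so that the time average of any function of the $x_j^2$ is automatically conserved. It then remains to pick enough monomials. We shall prove the following, for all $N$, $n_j$ and $k_j$.
\begin{description}
\item{(i)} Every orbit that is bounded in phase space is closed.
\item{(ii)} For $j<N$, the time average $F_j$ of $x_j^{2n_N}x_N^{2n_j}$ is an integral, polynomial in the momenta, of order at most $2(n_j+n_N)$.
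\item{(iii)} The $2N-1$ integrals $E_1,\dots,E_N$, $F_1,\dots,F_{N-1}$ are functionally independent.
\end{description}

The ingredients are classical. The formula for $x_j(t)^2$ is the known solution of Pinney's equation \cite{Pinney}, and is also the starting point of the calculation of phases in \cite{EV}. Averaging over a periodic flow is a standard source of invariants (see, e.g., \cite{Moser}). The triangular scheme used for (iii) is essentially that of \cite{RRS}. We have not seen averages of monomials used as the additional integrals of (\ref{H}).

The gain over \cite{RRS} lies in the number of ingredients more than in length, since the evolution of (\ref{M}) is also quickly checked once the function has been found. Here no auxiliary function has to be found, and the conservation of $F_j$ takes no calculation. The equations of motion are used in a single line, Eq.~(\ref{lin}). That line also gives (i), with no appeal to the general theory of superintegrable systems \cite{Nekh}.

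One statement of \cite{RTW} needs correcting. Its introduction announces additional integrals of order $n_j+n_N$ or $n_j+n_N-1$, whereas the ones it constructs have order $2(n_j+n_N)$. The announced orders are in general unattainable. We recover the lower order $2(n_j+n_N-1)$ of \cite{EV,RRS}, and show that it is the least possible for $N=2$, coprime $n_1,n_2$ and $k_1,k_2>0$.

Section II proves (i) and constructs the integral in the plane. Section III completes the proof in any dimension. Section IV, on which the proof does not depend, concerns the explicit form and the order of the integrals. Section V lists some questions.

\section{Averaging of the anisotropic oscillator}

The equations of motion are $\dot x_j=p_j$ and $\dot p_j=k_j/x_j^3-\omega_j^2x_j$. Each $E_j$ is conserved, and
\begin{equation}\label{lin}
\frac{d^2}{dt^2}\,x_j^2=2p_j^2+2x_j\dot p_j=4E_j-4\omega_j^2x_j^2 .
\end{equation}
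This equation is linear in $x_j^2$. The motion starting at $(x_j,p_j)$ therefore satisfies $x_j(t)^2=u_j(t)$, where
\begin{equation}\label{u}
u_j(t)=x_j^2\cos2\omega_jt+\frac{x_jp_j}{\omega_j}\sin2\omega_jt
+\frac{2E_j}{\omega_j^2}\sin^2\omega_jt .
\end{equation}
We take (\ref{u}) as the definition of $u_j$ for all real $t$, even if the motion ends on a singular hyperplane, as happens when $k_j<0$. It is a constant plus a sinusoid of frequency $2\omega_j$, so $\pi/\omega$ is a period.

Let $D_j$ be the Hamiltonian vector field of $E_j$, which moves the $j$th degree of freedom alone. By uniqueness of solutions of (\ref{lin}), following $D_j$ for a time $s$ has the effect
\begin{equation}\label{shift}
u_j(t)\longmapsto u_j(t+s).
\end{equation}

Statement (i) is now immediate. On a bounded orbit $k_j/x_j^2$ is bounded, because $E_j$ is constant, so the motion exists for all time. If $k_j\ne0$, then $x_j$ keeps its sign and has period $\pi/\omega$ together with its square. If $k_j=0$, then $x_j$ is a harmonic oscillation of frequency $\omega_j$. Hence $2\pi/\omega$ is a period of the orbit.

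\subsection{The additional integral: the planar case}

For $N=2$ define the time average of $x_1^{2n_2}x_2^{2n_1}$ by
\begin{equation}\label{F}
F=\frac{\omega}{\pi}\int_0^{\pi/\omega}u_1(t)^{n_2}\,u_2(t)^{n_1}\,dt .
\end{equation}
The flow of $H_2$ translates the periodic integrand, so $F$ is conserved. By (\ref{u}), $F$ is a homogeneous polynomial of degree $n_1+n_2$ in the quantities $x_j^2$, $x_jp_j$, $E_j$. It is thus globally defined, and of order at most $2(n_1+n_2)$.

\subsection{Dependence on the relative phase}

We claim that $D_1F$ is not identically zero. Take a point with $x_1p_1x_2p_2\neq0$, so that neither $u_1$ nor $u_2$ is constant. The two factors in (\ref{F}) are then real trigonometric polynomials in $2\omega t$ of the same exact degree $\nu=n_1n_2$:
\[
u_1^{n_2}=\sum_{|m|\le\nu}f_me^{2\mathrm{i}m\omega t},\qquad
u_2^{n_1}=\sum_{|m|\le\nu}g_me^{2\mathrm{i}m\omega t},
\]
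with $f_\nu g_\nu\neq0$. By (\ref{shift}), following $D_1$ for a time $s$ turns $F$ into
\begin{equation}\label{corr}
\sum_{|m|\le\nu}f_m\bar g_m\,e^{2\mathrm{i}m\omega s}.
\end{equation}
The top coefficient is nonzero, so (\ref{corr}) is not constant on any interval of $s$. This proves the claim.

\section{The general case}

For $j=1,\dots,N-1$, apply the planar construction to the pair of indices $(j,N)$:
\begin{equation}\label{Fj}
F_j=\frac{\omega}{\pi}\int_0^{\pi/\omega}u_j(t)^{n_N}\,u_N(t)^{n_j}\,dt .
\end{equation}
This gives (ii). Each $D_jF_j$ is a nonzero rational function, so on a dense open set all the $D_jF_j$ and all the $p_l$ are nonzero. Suppose that at a point of this set
\[
\sum_{l\le N}\alpha_l\,dE_l+\sum_{l<N}\beta_l\,dF_l=0 .
\]
For $j<N$, the field $D_j$ annihilates every $E_l$, and every $F_l$ with $l\neq j$. Evaluating the relation on $D_j$ gives $\beta_j=0$. Evaluating what is left on $\partial/\partial p_l$ gives $\alpha_lp_l=0$, so $\alpha_l=0$. This establishes (iii), and the proof of maximal superintegrability is complete.

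\section{Form and order of the integrals}

\subsection{Comparison with the known integrals}

The coefficient of $e^{2\mathrm{i}\omega_jt}$ in (\ref{u}) is
\begin{equation}\label{c}
c_j=\frac{x_j^2}{2}-\frac{E_j}{2\omega_j^2}-\frac{\mathrm{i}\,x_jp_j}{2\omega_j}
=-\frac{M_j}{4\omega_j^2}.
\end{equation}
Thus the top coefficient in (\ref{corr}), for the pair $(j,N)$, is a real multiple of $M_j^{n_N}\bar M_N^{n_j}$. It is conserved, because a time shift multiplies $f_\nu$ and $g_\nu$ by the same phase. Its real part is the integral written down in \cite{RTW}. Its real and imaginary parts both oscillate under $D_j$, so Section III applies with either of them in place of $F_j$.

To lower the order of $F_j$, expand the integrand of (\ref{Fj}) using the three terms of (\ref{u}), which have orders $0$, $1$ and $2$. The only product of order $2(n_j+n_N)$ contributes $\gamma_jE_j^{n_N}E_N^{n_j}$, with $\gamma_j$ a constant. The products of odd order are odd in $t$ and average to zero. Hence
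\[
F_j-\gamma_jE_j^{n_N}E_N^{n_j}
\]
has order at most $2(n_j+n_N-1)$, and the subtraction does not affect (iii). For example, if $N=2$ and $n_1=n_2=1$, then
\[
F=\frac{3E_1E_2}{2\omega^4}-\frac{1}{4\omega^2}
\Big[(x_1p_2-x_2p_1)^2+\frac{k_1x_2^2}{x_1^2}+\frac{k_2x_1^2}{x_2^2}\Big],
\]
and the bracket is the quadratic integral of \cite{FMSUW}.

\subsection{The order cannot be lowered further}

Let $N=2$ and $k_1,k_2>0$. Assume that $n_1,n_2$ are coprime, which can be arranged by rescaling $\omega$. Let $G$ be a $C^1$ integral over the quadrant $x_1,x_2>0$, polynomial in the momenta, of order less than $2(n_1+n_2-1)$. We show that $dG$ is a linear combination of $dE_1$ and $dE_2$ throughout the open set
\[
U=\{(x,p):\ x_j>0,\ \ \omega_j^2x_j^4>k_j,\ \ j=1,2\}.
\]

Fix $x$ satisfying these inequalities. By (\ref{c}), $c_j$ is real only at $p_j=0$, where it is positive. So $\theta_j=\arg c_j\in(-\pi,\pi)$ is a continuous function of $p_j$, and it tends to $\mp\pi$ as $p_j\to\pm\infty$.

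Since $k_j>0$, all motions are bounded and exist for all time. A point of phase space over the quadrant is determined by the $E_j$ and the $c_j$. The flow multiplies $(c_1,c_2)$ by $(\zeta^{n_1},\zeta^{n_2})$, where $\zeta=e^{2\mathrm{i}\omega s}$. By coprimality, every pair $(\zeta_1,\zeta_2)$ of unit complex numbers with $\zeta_1^{n_2}=\zeta_2^{n_1}$ has this form. On the other hand, reversing $p_j$ preserves $E_j$ and multiplies $c_j$ by $e^{-2\mathrm{i}\theta_j}$. The following reversals therefore keep a point on its orbit, and so preserve $G$:
\begin{description}
\item{(a)} $p_1\mapsto-p_1$, if $n_2\theta_1\in\pi\mathbb{Z}$;
\item{(b)} $p_2\mapsto-p_2$, if $n_1\theta_2\in\pi\mathbb{Z}$;
\item{(c)} $p\mapsto-p$, if $n_2\theta_1-n_1\theta_2\in\pi\mathbb{Z}$.
\end{description}

On any line $p_2=-\lambda p_1$ with $\lambda>0$, the function $n_2\theta_1-n_1\theta_2$ takes all values strictly between $\pm(n_1+n_2)\pi$. By (c), the polynomial $G(p)-G(-p)$ has at least $2(n_1+n_2)-1$ zeros on the line. This exceeds its degree, so it vanishes on every such line, and hence identically. It follows that
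\[
G(p_1,p_2)-G(-p_1,p_2)=G(p_1,p_2)-G(p_1,-p_2).
\]
By (a) and (b), this polynomial vanishes on $2n_2-1$ lines $p_1=\mathrm{const}$ and on $2n_1-1$ lines $p_2=\mathrm{const}$. The number of lines exceeds its degree, so it too is zero.

Thus $G$ is even in $p_1$ on $U$. Then $D_1G$ is odd in $p_1$ and $D_2G$ is even. Their sum is zero, so both vanish. On $U$ we have $\partial E_j/\partial x_j>0$, so $D_1,D_2$ are independent and their annihilator is spanned by $dE_1,dE_2$. This proves the assertion.

In particular, no three integrals of order less than $2(n_1+n_2-1)$ are functionally independent. For $(n_1,n_2)=(1,2)$ a quartic integral is required, while $n_1+n_2=3$.

\section{Open problems}

For $N>2$, resonances among three or more frequencies can give integrals of lower order than those attached to pairs. It would be interesting to prove lower bounds, as in Section IV, for the orders in a complete set of $2N-1$ integrals. One may also ask how far the argument extends to systems separable in polar coordinates, and whether averaging Heisenberg operators gives an equally short treatment of the quantum problem studied in \cite{EV}.

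\end{document}
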